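\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{define}{Definition}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\x}{\mathbf x}
\newcommand{\e}{\mathbf e}
\newcommand{\Diff}{\operatorname{Diff}_0}
\newcommand{\Hel}{\operatorname{H}}
\newcommand{\proofend}{\quad$\blacksquare$\vspace{2mm}}

\begin{document}

\begin{center}{\Large\bf
Ground states of interacting Bose gases as random point processes:
cyclicity of the vacuum, number rigidity, and condensation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
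\end{center}

\begin{abstract}
\noindent We show that a translation invariant ground state of an infinite interacting Bose gas in $\R^d$ can be recovered, apart from its gauge angle, from its particle distribution $\mu$. The dimension, the density and the strength of the pair potential are arbitrary. We prove that $\mu$ is quasi-invariant under compactly supported diffeomorphisms, that the vacuum is cyclic for the particle densities, and that the current algebra acts in $L^2(\mu)$ with trivial cocycle. We then prove that the gas has a Bose--Einstein condensate if and only if $\mu$ and its reduced Palm measure are not mutually singular. For ergodic $\mu$, the condensate fraction is the square of their Hellinger affinity, and the gauge symmetry can be broken precisely when $\mu$ is not number rigid.
\end{abstract}

\section{Introduction: current algebras of interacting gases; condensation and rigidity}

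Let $\psi(x)$, $x\in\R^d$, be a nonrelativistic Bose field. Dashen and Sharp \cite{DS} proposed to regard the density $\rho(x)=\psi^*(x)\psi(x)$ and the current $J(x)$ as the coordinates of the system. Exponentiating them gives unitary operators $\mathcal U(f)$, $f\in C_0^\infty(\R^d)$, and $\mathcal V(g)$, $g\in\Diff(\R^d)$, where $\Diff$ stands for compactly supported diffeomorphisms. On a wave function of a finite configuration $\eta$ they act by
\begin{equation}\label{UV}
(\mathcal U(f)F)(\eta)=e^{i\sum_{x\in\eta}f(x)}F(\eta),\qquad
(\mathcal V(g)F)(\eta)=F(g\eta)\prod_{x\in\eta}|\det Dg(x)|^{1/2}.
\end{equation}

A state of an infinite gas gives a representation of these operators with a cyclic vector $\Omega$. The spectral measure of the $\mathcal U(f)$'s at $\Omega$ is a point process $\mu$, the particle distribution of the state. By Goldin's theorem \cite{Go}, {\it if\/} $\Omega$ is already cyclic for the $\mathcal U(f)$'s, then $\mu$ is quasi-invariant, the representation space is $L^2(\mu)$, and
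\begin{equation}\label{goldin}
(\mathcal V(g)F)(\gamma)=\chi_g(\gamma)F(g\gamma)
\bigg(\frac{d\mu(g\gamma)}{d\mu(\gamma)}\bigg)^{1/2}
\end{equation}
with a cocycle $\chi_g$ of modulus one.

This cyclicity is the basic hypothesis of the theory, see \cite{M1} and the introduction of \cite{Ly}. For finitely many bosons in the ground state, it follows from the Perron--Frobenius theorem. That argument does not pass to the $N/V$-limit: the ratio of two values of the wave function might depend on particles that are farther and farther away, and then it is not a function of the limiting configuration. To our knowledge, the hypothesis has been verified for infinite gases only when $\mu$ is known explicitly. Goldin, Grodnik, Powers and Sharp \cite{GGPS} treated the free Bose gas, where $\mu$ is a Poisson measure. Albeverio, Kondratiev and R\"ockner \cite{AKR} built interacting models by taking a classical Gibbs measure as $\mu$, rather than by starting from a given Hamiltonian. Lytvynov \cite{Ly} identified the particle distributions of free Fermi and Bose gases as fermion and boson processes, and asked whether the currents can be realized in $L^2(\mu)$. Bufetov \cite{Bu} proved the quasi-invariance of the sine process.

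A second question about a Bose gas is whether it condenses. Condensation is defined through the long-range behavior of the reduced density matrices off the diagonal \cite{PO,Yang}, whereas $\mu$ consists of their values on the diagonal. Penrose and Onsager \cite{PO} and Reatto \cite{Re} observed that, for model wave functions of product form, the condensate is governed by the cost of inserting a particle into a classical fluid. For true ground states, it is known that condensation implies gauge symmetry breaking \cite{LSY,Su}, and a proof of condensation for dilute hard spheres has recently appeared \cite{OA}. Independently, the possibility of inserting a point has been studied in probability theory under the name of tolerance \cite{HS}. Its opposite is the number rigidity of Ghosh and Peres \cite{GP}: the points outside a bounded set determine how many points lie inside.

Our purpose is to prove the cyclicity hypothesis for translation invariant ground states of interacting Bose gases, and to show that, for these states, condensation and tolerance are the same property.

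In Section~2, we describe a state by its conditional wave functions in a cube, given the configuration outside. We show that the moduli of these wave functions fit together into a new state of the infinite system. We then define ground states and verify that, for repulsive potentials, the $N/V$-limit produces them.

In Section~3, we compare a ground state with the modulus of a small random deformation of it. This yields a Perron--Frobenius theorem in infinite volume, from which the form of the current algebra representation follows. In Section~4, we apply that theorem to the Palm measures of $\mu$.

The results may be summarized as follows. 1) In every translation invariant ground state, $\Omega$ is cyclic for the densities and \eqref{goldin} holds with $\chi_g=1$ (Theorem~\ref{current}). 2) There is a condensate if and only if the reduced Palm measure $\mu^{!}_0$ is not singular to $\mu$ (Theorem~\ref{bec}). For ergodic $\mu$,
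$$\text{condensate fraction}=\bigg(\int\sqrt{d\mu^{!}_0\,d\mu}\bigg)^2.$$
3) For ergodic $\mu$, there is an integer $q\ge0$ such that the exterior configuration determines the number of particles in a cube modulo $q$, and imposes no other restriction on them. The ground states with particle distribution $\mu$ are the mixtures of gauge rotations of one explicit state, whose unbroken gauge group is $\{\theta:e^{iq\theta}=1\}$ (Theorems~\ref{modq} and \ref{class}). Number rigidity is the case $q=0$, and condensation is the case $q=1$.

Several of our tools have predecessors. Conditional density matrices of boson systems were studied by Fichtner and Freudenberg \cite{FF}. States built from square roots of Radon--Nikodym derivatives appear, on a lattice, in \cite{Ol}. The kinetic energy was treated as a Fisher information in the mean-field limit by Kiessling \cite{Ki}, and a specific Fisher information of point processes was studied in \cite{EHJM}. Fidelities similar to the above affinity serve as order parameters for mixed states in \cite{DLW}.

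We do not decide which value of $q$ occurs for a given potential and density. Hard cores and fermions are not covered; in particular, we do not answer the question of \cite{Ly} for the Fermi gas. It also remains to be seen whether the finite-volume dynamics converges to the one generated by the Dirichlet form of $\mu$.

\section{Infinite Bose gases of finite density}

\subsection{States and their moduli}

Let $\Gamma$ be the space of locally finite subsets of $\R^d$, with the vague topology. By a {\it cube\/} we mean a translate of $(0,\ell)^d$, $\ell\in\N$, and we put $Q:=(0,1)^d$. For a bounded Borel set $B$, let $\Gamma_B$ be the space of finite subsets of $B$, and let $\lambda_B=\sum_{n\ge0}\frac1{n!}\,dx_1\dotsm dx_n$ be the Lebesgue--Poisson measure on it. We write $N_B(\gamma):=|\gamma\cap B|$.

The symmetric Fock space over $L^2(B)$ is $\FF_B:=L^2(\Gamma_B,\lambda_B)$, and $(\psi(x)F)(\eta)=F(\eta\cup x)$. For $B\subset B'$ we have $\FF_{B'}=\FF_B\otimes\FF_{B'\setminus B}$, so the algebras $\mathcal L(\FF_B)$ of bounded operators increase with $B$. A {\it state\/} is a state $\omega$ on their union which is given by a density matrix on each $\mathcal L(\FF_B)$.

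Let $\mathcal H$ be the GNS space of $\omega$ and $\Omega$ its cyclic vector; scalar products are linear in the second argument. By Kolmogorov's theorem, the action of the local multiplication operators in $\mathcal H$ extends to all bounded Borel functions $F$ on $\Gamma$, and $(\Omega,F\Omega)=\int F\,d\mu$ for a probability measure $\mu$. This is the {\it particle distribution\/} of $\omega$.

Given a cube $B$, we write $\gamma=\eta\cup\xi$ with $\eta=\gamma\cap B$ and $\xi=\gamma\setminus B$. Let $\nu_B$ be the law of $\xi$ under $\mu$, and regard $m_B:=\lambda_B\otimes\nu_B$ as a measure on $\Gamma$. Operators from $\mathcal L(\FF_B)$ act on functions of $\gamma$ through the variable $\eta$.

\begin{lem}\label{cond}
There exists $\Phi_B\in L^2(\Gamma,m_B;\ell^2)$ such that, for $A\in\mathcal L(\FF_B)$ and bounded Borel functions $G=G(\xi)$,
$$(\Omega,GA\Omega)=\int G\,(\Phi_B,A\Phi_B)_{\ell^2}\,dm_B.$$
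Consequently, $GA\Omega\mapsto GA\Phi_B$ extends to a linear isometry, and
\begin{equation}\label{phi}
\mu=\phi_B^2\,m_B,\qquad \phi_B:=\|\Phi_B\|_{\ell^2}.
\end{equation}
\end{lem}

\noindent{\it Proof}. For a Borel set $E$ of exterior configurations, $A\mapsto(\Omega,1_EA\Omega)$ is a positive normal functional of norm $\nu_B(E)$. We thus have a measure with values in the trace class. The trace class is a separable dual space, so this measure has a Radon--Nikodym derivative $D_\xi\ge0$ with respect to $\nu_B$. Take $\Phi_B(\eta\cup\xi):=\big((D_\xi^{1/2}f_j)(\eta)\big)_{j\ge1}$, where $(f_j)$ is an orthonormal basis of $\FF_B$. The isometry property follows because $G$ commutes with $A$, and \eqref{phi} follows by taking multiplication operators for $A$.\proofend

We call a point process $\mu$ {\it regular\/} if $\mu\ll m_B$ for every cube $B$. For such a $\mu$, let $\phi_B:=(d\mu/dm_B)^{1/2}$ and
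\begin{equation}\label{omegamu}
\omega_\mu(A):=\int\phi_B\,A\phi_B\,dm_B,\qquad A\in\mathcal L(\FF_B).
\end{equation}
This definition is consistent. Indeed, for $B\subset B'$, let $r^2:=\int\phi_{B'}^2\,d\lambda_B$, a function of $\gamma\setminus B$. Then $\nu_B=r^2\,\lambda_{B'\setminus B}\otimes\nu_{B'}$ and $\phi_{B'}=r\phi_B$, and $r$ commutes with $\mathcal L(\FF_B)$. Hence $\omega_\mu$ is a state, and its particle distribution is $\mu$. If $\mu$ comes from a state $\omega$, we think of $\omega_\mu$ as the modulus of $\omega$.

Let $\nabla$ denote the weak gradient in all the points of $\eta$, taken on each $B^n$. The kinetic energy in $B$ is
$$T_B(\omega):=\int\|\nabla\Phi_B\|^2\,dm_B,$$
and it is infinite if the gradient does not exist. This is the expectation of the second quantization of the Neumann operator $-\Delta$ in $B$. It is therefore an affine, lower semicontinuous function of the density matrix on $\FF_B$. We say that $\omega$ has {\it finite kinetic energy\/} if $T_B(\omega)<\infty$ for all cubes. In that case $B\mapsto T_B(\omega)$ extends to an absolutely continuous measure, whose value at $B_1\subset B$ is $\int\sum_{x\in\eta\cap B_1}\|\nabla_x\Phi_B\|^2\,dm_B$.

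We will repeatedly use the chain rule for the norm. If $\Phi$ is an $H^1$-function with values in a Hilbert space, $\phi=\|\Phi\|$, and $\e=\Phi/\phi$ (with $\e=0$ where $\phi=0$), then $\phi\in H^1$, $\nabla\phi=\operatorname{Re}(\e,\nabla\Phi)$, and
\begin{equation}\label{chain}
\|\nabla\Phi\|^2=|\nabla\phi|^2+\|\nabla\Phi-\e\nabla\phi\|^2.
\end{equation}
In particular, if $\mu$ is the particle distribution of $\omega$, then
\begin{equation}\label{modulus}
T_B(\omega_\mu)=\int|\nabla\phi_B|^2\,dm_B\le T_B(\omega).
\end{equation}

\subsection{Ground states and the $N/V$-limit}

The formal Hamiltonian is $-\sum_i\Delta_i+\sum_{i<j}V(x_i-x_j)$. Throughout the paper, $V$ is a real, even Borel function, and there is a nonincreasing $w:(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{V}
|V(x)|\le w(|x|),\qquad \sup_{r>0}\frac{w(r/2)}{w(r)}<\infty,\qquad
\int_{|x|>1}w(|x|)\,dx<\infty.
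\end{equation}
This allows every bounded potential decaying like $|x|^{-d-\delta}$, $\delta>0$, as well as the Lennard-Jones potential in $\R^3$.

A state $\omega$ is called {\it admissible\/} if it is translation invariant, has finite kinetic energy, and satisfies
\begin{equation}\label{W}
\E_\mu\sum_{x\in\gamma\cap Q}\ \sum_{y\in\gamma\setminus x}w(|x-y|)<\infty.
\end{equation}
Note that \eqref{W} implies $\E_\mu N_B^2<\infty$ for every cube. The density of $\omega$ is $\varrho:=\E_\mu N_Q$, and its energy density is
$$\EE(\omega):=T_Q(\omega)+u(\mu),\qquad
u(\mu):=\frac12\,\E_\mu\sum_{x\in\gamma\cap Q}\ \sum_{y\in\gamma\setminus x}V(x-y).$$
Let $\EE_0(\varrho)$ be the infimum of $\EE$ over admissible states of density $\varrho$. Since $\EE$ is affine, $\EE_0$ is convex. Also $\EE_0<\infty$: put one particle with a smooth, narrow wave function at each site of a lattice, and average over translations.

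\begin{define}{\rm
A {\it ground state\/} is an admissible state $\omega$ of density $\varrho>0$ with $\EE(\omega)=\EE_0(\varrho)$.}
\end{define}

By \eqref{modulus}, the modulus of a ground state is a ground state. Thus the particle distributions of ground states are exactly the minimizers, at fixed density, of the classical functional $\int|\nabla\phi_Q|^2\,dm_Q+u(\mu)$ over regular $\mu$ with admissible $\omega_\mu$. Crystalline states enter this framework after averaging over translations.

Let $H_{N,L}$ be the Hamiltonian of $N$ bosons on the torus $\R^d/L\Z^d$ with the potential $\sum_{k\in\Z^d}V(\cdot+Lk)$. For $V\ge0$ it is defined as a form sum. Let $E_{N,L}$ be its lowest eigenvalue, and $\omega_{N,L}$ the normalized projection onto the corresponding eigenspace.

\begin{prop}\label{NV}
Suppose that $V\ge0$, and that $V(x)\ge c\,w(|x|)$ near the origin for some $c>0$. Let $L\to\infty$ and $N/L^d\to\varrho>0$. Then a subsequence of $\omega_{N,L}$ converges in trace norm on every $\FF_B$, and every such limit is a ground state of density $\varrho$.
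\end{prop}

\noindent{\it Proof}. 1. We first show that
\begin{equation}\label{upper}
\limsup E_{N,L}/L^d\le\EE_0(\varrho).
\end{equation}
We use the usual localization in Fock space, see e.g.\ \cite{Le}. Let $\omega'$ be admissible, with particle distribution $\mu'$ and density $\varrho'>\varrho$, and let $B$ be a cube of large side $\ell$. Choose smooth $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$ and gradients bounded uniformly in $\ell$, such that $\chi=0$ within distance $1$ of $\partial B$ and $\chi=1$ at distance more than $2$. The function
$$(\eta,\eta',\xi)\mapsto\Phi_B(\eta\cup\eta'\cup\xi)\prod_{x\in\eta}\chi(x)\prod_{x\in\eta'}\tilde\chi(x),
\qquad \eta,\eta'\in\Gamma_B,$$
built from $\omega'$, has norm one. Tracing out everything except $\eta$ gives a density matrix on $\FF_B$, whose particle distribution is $\mu'$ thinned with retention probability $\chi^2$. Its mean particle number is $\varrho'\ell^d-O(\ell^{d-1})$, and its potential energy is at most $u(\mu')\ell^d$. Its kinetic energy is at most
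$$T_B(\omega')+\varrho'\int_B(|\nabla\chi|^2+|\nabla\tilde\chi|^2)\,dx=T_Q(\omega')\ell^d+O(\ell^{d-1}).$$

Place $\lfloor L/\ell\rfloor^d$ independent copies of this state in the torus. By \eqref{V}, the interaction of one copy with the others is $o(\ell^d)$, uniformly in $L$, and its interaction with its own periodic images vanishes as $L\to\infty$. For $\ell$ large, the total number of particles exceeds $N$ with probability tending to one. Since $V\ge0$, the energy $E_{N,L}$ is nonnegative and nondecreasing in $N$. Letting $L\to\infty$ and then $\ell\to\infty$, we bound the left side of \eqref{upper} by $\EE(\omega')$, hence by $\EE_0(\varrho')$. The finite convex function $\EE_0$ is continuous on $(0,\infty)$, so \eqref{upper} follows.

2. By \eqref{upper}, translation invariance and the lower bound on $V$, the quantities $T_B(\omega_{N,L})$ and $\omega_{N,L}(N_B^2)$ are bounded for each $B$. The sum of $N_B$ and the kinetic energy operator has compact resolvent in $\FF_B$. Hence the local density matrices are relatively compact in trace norm, and a diagonal argument gives a convergent subsequence. A limit $\omega$ is translation invariant, and has density $\varrho$ by uniform integrability. Lower semicontinuity and Fatou's lemma show that $\omega$ has finite kinetic energy, that $\omega(N_Q^2)<\infty$, and that $\EE(\omega)\le\EE_0(\varrho)$. Finally, \eqref{W} holds, because close pairs are controlled by $u(\mu)$ and the remaining pairs by $\omega(N_Q^2)$.\proofend

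Except in Corollary~\ref{torus}, we assume only \eqref{V} from now on.

\section{The current algebra in the space $L^2(\mu)$}

Fix a ground state $\omega$, its particle distribution $\mu$, and a cube $B$. We drop the index $B$ from $\Phi_B$, $\phi_B$, $\nu_B$, $m_B$. For $g\in\Diff(B)$ and $0\le\eps<1$, put
$$\phi^g:=\mathcal V(g)\phi,\qquad
\phi_\eps:=\big((1-\eps)\phi^2+\eps(\phi^g)^2\big)^{1/2}.$$
In the next two lemmas, $C$ denotes constants which depend on $g$ only through a bound $M\ge1$ for the first and second derivatives of $g$ and $g^{-1}$, and which do not depend on $\eps$.

\begin{lem}\label{compare}
We have
\begin{equation}\label{key}
\int\|\nabla\Phi\|^2\,dm\le\int|\nabla\phi_\eps|^2\,dm+C\eps.
\end{equation}
\end{lem}

\noindent{\it Proof}. Tile $\R^d$, up to a null set, by the lattice translates $B_j$ of $B$, and let $g_j\in\Diff(B_j)$ be the corresponding translates of $g$. Select each $j$ independently with probability $\eps$, apply the unitary $\mathcal V(g_j)$ for every selected $j$, and average over the selection. Since $\mathcal V(g_j)\in\mathcal L(\FF_{B_j})$, this turns $\omega$ into a periodic state $\omega'$. By \eqref{UV},
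$$T_\Lambda(\omega')\le C\big(T_\Lambda(\omega)+\varrho|\Lambda|\big)$$
for every cube $\Lambda$ made of tiles. The particle distribution $\mu'$ of $\omega'$ is the law of $G\gamma$, where $\gamma$ has law $\mu$, and the random diffeomorphism $G$ equals $g_j^{-1}$ on the selected tiles and the identity elsewhere.

Our competitor is the modulus $\omega_{\mu'}$, averaged over translations by vectors of $B$. Call it $\bar\omega$. It is translation invariant, has density $\varrho$, and has finite kinetic energy by \eqref{modulus}.

We estimate its potential energy. The map $G$ preserves every tile, and $|Gx-Gy|\ge|x-y|/M$. By \eqref{V}, $w(|Gx-Gy|)\le Cw(|x-y|)$, so $\bar\omega$ is admissible. A given pair $x,y$ is moved with probability at most $2\eps$. Hence, by \eqref{W}, the potential energy density of $\bar\omega$ is at most $u(\mu)+C\eps$. Its kinetic energy density is $T_B(\omega_{\mu'})/|B|$. The inequality $\EE(\omega)\le\EE(\bar\omega)$ now gives
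$$T_B(\omega)\le T_B(\omega_{\mu'})+C\eps.$$

It remains to bound $T_B(\omega_{\mu'})$. Given $\xi$ and the selection of the tiles other than $B$, the configuration $G\gamma\cap B$ has density $\phi_\eps^2(\cdot\cup\xi)$ with respect to $\lambda_B$. Therefore the function $\phi'_B$ associated with $\mu'$ is
$$\phi'_B(\eta\cup\xi')=\bigg(\int\phi_\eps^2(\eta\cup\xi)\,K(\xi',d\xi)\bigg)^{1/2},$$
where $K(\xi',\cdot)$ is the conditional law of $\xi$ given $G\xi=\xi'$. Apply \eqref{chain} in the Hilbert space $L^2(K(\xi',\cdot))$ and integrate over $\eta$ and $\xi'$. This gives $T_B(\omega_{\mu'})\le\int|\nabla\phi_\eps|^2\,dm$.\proofend

For $\eps=0$, formulas \eqref{key} and \eqref{chain} give
\begin{equation}\label{flat}
\nabla\Phi=\e\nabla\phi\quad\text{$m$-a.e.},\qquad\text{where }\e:=1_{\{\phi>0\}}\Phi/\phi.
\end{equation}
This does not yet make $\e$ constant, since $\e$ could jump across zeros of $\phi$. The terms of first order in $\eps$ exclude this.

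\begin{lem}\label{log}
We have
$$\int_{\{\phi>0\}}(\phi^g)^2\,\frac{|\nabla\phi|^2}{\phi^2}\,dm\le C.$$
\end{lem}

\noindent{\it Proof}. On $\{\phi_\eps>0\}$, Lagrange's identity reads
$$(1-\eps)|\nabla\phi|^2+\eps|\nabla\phi^g|^2-|\nabla\phi_\eps|^2
=\eps(1-\eps)\,\frac{|\phi^g\nabla\phi-\phi\nabla\phi^g|^2}{\phi_\eps^2}.$$
On $\{\phi_\eps=0\}$ the left side vanishes a.e. By \eqref{modulus} and \eqref{key}, the integral of the left side is at most $\eps\int|\nabla\phi^g|^2\,dm+C\eps$. Moreover, $\int|\nabla\phi^g|^2\,dm\le C$ by \eqref{UV}. Divide by $\eps$ and let $\eps\to0$. Fatou's lemma yields
$$\int_{\{\phi>0\}}\Big|\frac{\phi^g}{\phi}\nabla\phi-\nabla\phi^g\Big|^2\,dm\le C,$$
and the triangle inequality completes the proof.\proofend

\begin{thm}\label{PF}
Let $\omega$ be a ground state and $B$ a cube. For $\nu_B$-a.e.\ $\xi$ and every $n\ge0$, exactly one of the following holds:

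{\rm(i)} $\Phi_B(\cdot\cup\xi)=0$ a.e.\ on $B^n$;

{\rm(ii)} $\phi_B(\cdot\cup\xi)>0$ and $\Phi_B(\cdot\cup\xi)=\phi_B(\cdot\cup\xi)\,\e_n(\xi)$ a.e.\ on $B^n$, for some unit vector $\e_n(\xi)\in\ell^2$.
\end{thm}

\noindent{\it Proof}. The case $n=0$ is trivial. Let $n\ge1$, and let $b(c,r)$ denote an open ball. Consider a set $O=\prod_{i=1}^n b(c_i,r)$, with rational $c_i$ and $r$, such that the balls $b(c_i,4r)$ are disjoint and lie in $B$. Choose $\chi_i\in C_0^\infty(b(c_i,4r))$ equal to $1$ on $b(c_i,3r)$. For $a\in b(0,2r)^n$, let $g_a$ be the time-one flow of the vector field $\sum_i\chi_ia_i$. The diffeomorphisms $g_a$ admit a common bound $M$, and $g_a(x)=x+a_i$ on $b(c_i,r)$. Hence, for $\x\in O$,
$$\int_{b(0,2r)^n}\phi^{g_a}(\x\cup\xi)^2\,da
=\int_{b(0,2r)^n}\phi((\x+a)\cup\xi)^2\,da\ge\int_O\phi(\mathbf y\cup\xi)^2\,d\mathbf y.$$
Integrating the inequality of Lemma~\ref{log} over $a$, we find that, for $\nu$-a.e.\ $\xi$, either $\phi(\cdot\cup\xi)=0$ a.e.\ on $O$, or
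\begin{equation}\label{logL2}
1_{\{\phi>0\}}\nabla\phi/\phi\in L^2(O).
\end{equation}

In the first case $\e=0$ on $O$. In the second case, \eqref{flat} gives, for $\delta>0$,
$$\nabla\frac{\Phi}{\phi+\delta}
=\e\,\frac{\delta\phi}{(\phi+\delta)^2}\;1_{\{\phi>0\}}\frac{\nabla\phi}{\phi}.$$
As $\delta\to0$, the right side tends to zero in $L^2(O)$ by \eqref{logL2} and dominated convergence, while $\Phi/(\phi+\delta)\to\e$ in $L^2(O)$. Thus, in both cases, $\e$ is a.e.\ constant on $O$.

The countably many sets $O$ cover the set of $n$-tuples of distinct points of $B$. For $d\ge2$ this set is connected. For $d=1$ its components are obtained from one another by permutations, and $\e$ is symmetric. So $\e$ is a.e.\ constant on $B^n$. The constant is either zero or a unit vector.\proofend

An operator $A\in\mathcal L(\FF_B)$ is {\it gauge invariant\/} if it commutes with $N_B$. Let $\mathfrak H$ be the closed linear span of the vectors $\mathcal U(f)\Omega$, $f\in C_0^\infty(\R^d)$. The functions $\exp(i\sum_{x\in\gamma}f(x))$ are total in $L^2(\Gamma,\mu)$. Hence $I:F\Omega\mapsto F$ extends to a unitary operator $I:\mathfrak H\to L^2(\Gamma,\mu)$.

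\begin{thm}\label{current}
Let $\omega$ be a ground state with particle distribution $\mu$. Then $\mu$ is quasi-invariant under $\Diff(\R^d)$. The space $\mathfrak H$ is invariant under all gauge invariant local operators, and for such $A\in\mathcal L(\FF_B)$,
\begin{equation}\label{IA}
IAI^{-1}F=\phi_B^{-1}A(\phi_BF),\qquad \omega(A)=\omega_\mu(A).
\end{equation}
In particular, $\mathfrak H$ is the whole cyclic space of the current algebra, and
$$(I\mathcal V(g)I^{-1}F)(\gamma)=F(g\gamma)\bigg(\frac{d\mu(g\gamma)}{d\mu(\gamma)}\bigg)^{1/2},
\qquad g\in\Diff(\R^d).$$
\end{thm}

\noindent{\it Proof}. By Theorem~\ref{PF}, the vector $\e$ and the indicator $1_{\{\phi>0\}}$ are functions of $N_B$ and $\xi$, so they commute with $A$. The isometry of Lemma~\ref{cond} sends $F\Omega$ to $F\phi\,\e$, and it sends $AF\Omega$ to
$$A(F\phi\,\e)=A(F\phi)\,\e=\big(\phi^{-1}A(F\phi)\big)\Phi.$$
This proves the invariance of $\mathfrak H$ and \eqref{IA}.

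Given $g$, choose $B$ containing its support. We have $d\mu(g\gamma)=(\phi^g)^2\,dm$. The functions $\phi^g$ and $\phi$ vanish on the same set, up to an $m$-null set, because $g$ changes neither $N_B$ nor $\xi$. So $\mu$ is quasi-invariant, with derivative $(\phi^g/\phi)^2$. The last formula is \eqref{IA} for $A=\mathcal V(g)$.\proofend

The currents $J(v)$ generate one-parameter groups of the operators $\mathcal V(g)$. They are thus realized as selfadjoint operators in $L^2(\Gamma,\mu)$, for all smooth vector fields $v$ with compact support.

\section{Condensation and number rigidity}

We keep the ground state $\omega$ fixed. Let $S_B(\xi)$ be the set of those $n$ for which case (ii) of Theorem~\ref{PF} holds. It is the support of the conditional law of $N_B$ given $\xi$.

\subsection{General case}

For $n\ge1$, the reduced Campbell measure $C_n$ on $(\R^d)^n\times\Gamma$ is defined by
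$$\int F\,dC_n=\E_\mu\sum_{\x}F(\x,\gamma\setminus\x),$$
where the sum runs over the ordered $n$-tuples of distinct points of $\gamma$. In particular, $C_1=\varrho\,dx\,\mu_x^!(d\gamma)$, where the reduced Palm measures $\mu_x^!$ are translates of one another. From \eqref{phi} and the definition of $\lambda_B$,
\begin{equation}\label{campbell}
C_n(d\x,d\gamma)=\phi_B(\gamma\cup\x)^2\,d\x\,m_B(d\gamma)\qquad\text{on }B^n\times\Gamma.
\end{equation}
Put
$$\Gamma^B_n:=\{\gamma:N_B(\gamma)+n\in S_B(\gamma\setminus B)\},\qquad n\ge0.$$
By Theorem~\ref{PF}, $\mu$ is equivalent to $1_{\Gamma_0^B}m_B$, and \eqref{campbell} is equivalent to the {\it product\/} measure $d\x\otimes1_{\Gamma_n^B}m_B$. Comparing two nested cubes, we see that the equivalence class of $1_{\Gamma_n^B}m_B$ does not depend on $B$. This class is therefore translation invariant. It is not zero, because a nonempty stationary configuration is infinite. Choose a probability measure $\mu_n$ in it. Writing $\sim$ for equivalence of measures, we have, for every cube $B$,
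\begin{equation}\label{classes}
C_n\sim d\x\otimes\mu_n,\qquad \mu_n\sim1_{\Gamma_n^B}m_B,\qquad \mu\sim1_{\Gamma_0^B}m_B,\qquad \mu_x^!\sim\mu_1.
\end{equation}

Let $c_n(\x,\gamma)$ be the density of the absolutely continuous part of $C_n$ with respect to $d\x\otimes\mu$. For $h\in C_0((\R^d)^n)$, let $h_a$ be the translate of $h$ by $a\in\R^d$ in all variables, and let
$$\psi^{(n)}(h):=\int h(\x)\,\psi(x_1)\dotsm\psi(x_n)\,d\x.$$
Suppose that $\E_\mu N_Q^n<\infty$, which is automatic for $n\le2$. Then $\psi^{(n)}(h)\Omega$ is defined, and we put
$$R_n(h):=\lim_{L\to\infty}\frac1{(2L)^d}\int_{[-L,L]^d}\big(\psi^{(n)}(h)\Omega,\psi^{(n)}(h_a)\Omega\big)\,da.$$
The limit exists by the mean ergodic theorem. The state has {\it off-diagonal long-range order of order $n$\/} if $R_n\ne0$. For $n=1$ we have $R_1(h)=\varrho_0|\int h\,dx|^2$, where the {\it condensate density\/} $\varrho_0$ is the atom at the origin of the momentum distribution.

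Let $\mathcal I$ be the $\sigma$-algebra of translation invariant events, and let $\Hel(\alpha,\beta):=\int\sqrt{d\alpha\,d\beta}$ be the Hellinger affinity of two measures.

\begin{thm}\label{bec}
Let $\omega$ be a ground state. If $\E_\mu N_Q^n<\infty$, then
\begin{equation}\label{Rn}
R_n(h)=\E_\mu\bigg|\E_\mu\Big(\int h(\x)\sqrt{c_n(\x,\cdot)}\,d\x\ \Big|\ \mathcal I\Big)\bigg|^2.
\end{equation}
The one-particle density matrix is $\omega(\psi^*(x)\psi(y))=\varrho\Hel(\mu_x^!,\mu_y^!)$, and the following are equivalent:

{\rm(a)} $\varrho_0>0$;

{\rm(b)} $\mu_0^!$ and $\mu$ are not mutually singular;

{\rm(c)} for some cube $B$, or equivalently for every cube, the set $S_B(\xi)$ contains two consecutive integers with positive probability.

\noindent If $\mu$ is ergodic, then $\varrho_0=\varrho\Hel(\mu_0^!,\mu)^2$.
\end{thm}

\noindent{\it Proof}. 1. Let $\sigma:=\mu+\mu_n$, let $p$ be the density of $C_n$ with respect to $d\x\otimes\sigma$, and put $F_h:=\int h(\x)\sqrt{p(\x,\cdot)}\,d\x$. Choose $B$ so that $h$ and $h'$ are supported in $B^n$. The vector $\psi^{(n)}(h)\Omega$ is represented by
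$$\int h(\x)\Phi_B(\gamma\cup\x)\,d\x=\e_{N_B+n}(\xi)\int h(\x)\phi_B(\gamma\cup\x)\,d\x,$$
where we used Theorem~\ref{PF} and set $\e_k(\xi)=0$ for $k\notin S_B(\xi)$. Since $\sigma\ll m_B$, formula \eqref{campbell} gives
\begin{equation}\label{gram}
\big(\psi^{(n)}(h)\Omega,\psi^{(n)}(h')\Omega\big)=(F_h,F_{h'})_{L^2(\sigma)}.
\end{equation}
For $n=1$ this is the formula for the density matrix.

2. The measure $\sigma$ is quasi-invariant under translations. Multiplied by the square roots of their Radon--Nikodym derivatives, the translations define a unitary group $U_a$ in $L^2(\sigma)$, and $U_aF_h=F_{h_a}$. By \eqref{gram}, $R_n(h)$ is the squared norm of the projection of $F_h$ onto the invariant vectors.

Let $F$ be an invariant vector. Then $\tau:=|F|^2\sigma$ is a finite stationary measure. We claim that $\tau\ll\mu$. Let $\pi_\gamma$ be the weak limit of $(2L)^{-d}\int_{[-L,L]^d}\delta_{\gamma+a}\,da$, when it exists. By the pointwise ergodic theorem, every finite stationary measure $\tau'$ satisfies $\tau'=\int\pi_\gamma\,\tau'(d\gamma)$. Neither the existence nor the value of $\pi_\gamma$ is affected by deleting finitely many points from $\gamma$. If $\mu(Z)=0$, then $\pi_\gamma(Z)=0$ for $\mu$-a.e.\ $\gamma$. The same then holds $\mu_n$-a.e., hence $\tau$-a.e., and so $\tau(Z)=0$.

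It follows that the invariant vectors are exactly $G\,(d\mu/d\sigma)^{1/2}$, with $G\in L^2(\Gamma,\mathcal I,\mu)$. The scalar product of such a vector with $F_h$ is $\E_\mu\big(\overline G\int h\sqrt{c_n}\,d\x\big)$. This proves \eqref{Rn}.

3. Taking $h\ge0$ in \eqref{Rn}, we see that $R_n\ne0$ if and only if $c_n\ne0$, that is, $\mu_n\not\perp\mu$. By \eqref{classes}, this means $m_B(\Gamma_0^B\cap\Gamma_n^B)>0$. For $n=1$ we obtain the equivalence of (a), (b) and (c). The last formula follows from $\E_\mu\sqrt{c_1(x,\cdot)}=\sqrt\varrho\,\Hel(\mu_0^!,\mu)$.\proofend

\begin{cor}\label{torus}
Under the conditions of Proposition~{\rm\ref{NV}}, let $\omega_{N,L}$ converge to $\omega$, and let $n_k$ be the mean occupation number of the momentum $k\in(2\pi/L)\Z^d$. Then
$$\lim_{\delta\to0}\liminf_{L\to\infty}\frac1{L^d}\sum_{|k|<\delta}n_k
=\lim_{\delta\to0}\limsup_{L\to\infty}\frac1{L^d}\sum_{|k|<\delta}n_k=\varrho_0.$$
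Thus generalized condensation occurs if and only if the limiting particle distribution satisfies {\rm(b)}.
\end{cor}

\noindent{\it Proof}. Since $\omega_{N,L}(N_B^2)$ is bounded, the one-particle density matrices converge weakly on each cube. The measures $L^{-d}\sum_kn_k\delta_k$ have bounded mass and second moment. They therefore converge weakly to the momentum distribution of $\omega$.\proofend

\begin{rem}{\rm
Corollary~\ref{torus} does not assert that the condensate occupies the single mode $k=0$. The implication (b)$\Rightarrow$(a) is specific to ground states. The boson process of \cite{Ly}, which describes a free gas at positive temperature, is a Cox process and satisfies (b), but that gas has no condensate.}
\end{rem}

\subsection{Ergodic case}

The general case reduces to the ergodic one. Indeed, $\pi_\gamma$ is a function of $\gamma\setminus B$, so almost all ergodic components of $\mu$ have the conditional densities $\phi_B^2$, simultaneously for all cubes with integer vertices. Hence almost every $\omega_{\pi_\gamma}$ is defined and admissible, and $\EE(\omega_\mu)=\int\EE(\omega_{\pi_\gamma})\,\mu(d\gamma)$. By the convexity of $\EE_0$, almost every $\omega_{\pi_\gamma}$ of positive density is a ground state.

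\begin{thm}\label{modq}
Let $\mu$ be the particle distribution of a ground state, and suppose that $\mu$ is ergodic. Then there is an integer $q\ge0$ such that, for every cube $B$ and $\mu$-a.e.\ $\gamma$,
$$S_B(\gamma\setminus B)=\{k\ge0:\ k-N_B(\gamma)\in q\Z\}.$$
For each such $k$, the conditional law of the $k$ particles is equivalent to the Lebesgue measure on $B^k$. Furthermore, $\mu_n\sim\mu$ if $n\in q\Z$, and $\mu_n\perp\mu$ otherwise. If $\E_\mu N_Q^n<\infty$, there is off-diagonal long-range order of order $n$ if and only if $n\in q\Z$.
\end{thm}

\noindent{\it Proof}. We first show that, for each $n$, either $\mu_n\sim\mu$ or $\mu_n\perp\mu$. Let $Z$ be a $\mu$-null set carrying the singular part of $\mu_n$. Up to $\mu_n$-null sets, $Z$ is translation invariant and, by \eqref{classes}, equals $\Gamma\setminus\Gamma_0^B$ for every $B$. Thus, for $\mu$-a.e.\ $\gamma$ and all $n$-point sets $\x\subset\gamma\cap B$,
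$$\gamma\setminus\x\in Z\quad\Longleftrightarrow\quad N_B(\gamma)-n\notin S_B(\gamma\setminus B).$$
The right side does not involve $\x$. Letting $B$ increase to $\R^d$, we see that $1_Z(\gamma\setminus\x)$ is the same for all $n$-point sets $\x\subset\gamma$. It is therefore a translation invariant function of $\gamma$, hence constant. So $\mu_n\perp\mu$ or $\mu_n\ll\mu$. In the second case the set $\{d\mu_n/d\mu>0\}$ is invariant, and so $\mu_n\sim\mu$.

By \eqref{classes}, $\mu_n\sim\mu$ means that a.s., for all $k\ge0$,
$$k\in S_B(\xi)\quad\Longleftrightarrow\quad k+n\in S_B(\xi).$$
Likewise, $\mu_n\perp\mu$ means that a.s.\ no two elements of $S_B(\xi)$ differ by $n$. If all $\mu_n$ are singular to $\mu$, then $S_B(\xi)$ is a single point, and we put $q=0$. Otherwise, let $q$ be the least $n\ge1$ with $\mu_n\sim\mu$. Then $S_B(\xi)$ is $q$-periodic and its elements are at least $q$ apart, so it is one residue class. In both cases, $\mu_n\sim\mu$ exactly for $n\in q\Z$. The remaining statements follow from Theorem~\ref{PF} and from step~3 of the proof of Theorem~\ref{bec}.\proofend

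Thus $\mu$ is number rigid if and only if $q=0$. It is insertion and deletion tolerant if and only if $q=1$, that is, if and only if the gas is condensed.

Let $\omega_\mu^\theta$ be the gauge rotation of $\omega_\mu$, obtained by replacing the vector $\phi_B$ in \eqref{omegamu} with $e^{i\theta N_B}\phi_B$. By Theorem~\ref{modq}, it depends only on $e^{iq\theta}$.

\begin{thm}\label{class}
Let $\mu$ and $q$ be as in Theorem~{\rm\ref{modq}}. If $q=0$, then $\omega_\mu$ is the only ground state with particle distribution $\mu$, and it is gauge invariant. If $q\ge1$, the formula
$$\omega=\int\omega_\mu^\theta\,\kappa(d\theta)$$
is a bijection between the probability measures $\kappa$ on $\R/(2\pi/q)\Z$ and the ground states with particle distribution $\mu$.

If $q=1$, the GNS space of $\omega_\mu$ is $L^2(\Gamma,\mu)$, the field acts by
\begin{equation}\label{field}
(\psi(x)F)(\gamma)=\sqrt{c_1(x,\gamma)}\,F(\gamma\cup x),
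\end{equation}
and $\omega_\mu(\psi(x))=\sqrt{\varrho_0}$.
\end{thm}

\noindent{\it Proof}. All mixtures of the $\omega_\mu^\theta$ have the energy and the particle distribution of $\omega_\mu$, so they are ground states. Conversely, let $\omega$ be a ground state with particle distribution $\mu$. If $q=0$, only one vector $\e_k(\xi)$ occurs in $\Phi_B(\cdot\cup\xi)$, so $\omega=\omega_\mu=\omega_\mu^\theta$.

Let $q\ge1$ and $n\in q\N$. Define, $\mu$-a.e.,
$$z_n^B(\gamma):=\big(\e_k(\xi),\e_{k+n}(\xi)\big)_{\ell^2},\qquad k=N_B(\gamma).$$
Take a nonzero $h\ge0$ in $C_0(B^n)$ and $l\in\N$, and consider the bounded operator $A:=\psi^{(n)}(h)1_{\{N_B\le l\}}$. For any cube $B'\supset B$ and bounded $F$, Lemma~\ref{cond}, Theorem~\ref{PF} and \eqref{campbell}, applied in $B'$, give
$$(F\Omega,A\Omega)=\E_\mu\bigg(\overline F\,z_n^{B'}\,1_{\{N_B+n\le l\}}\int h(\x)\sqrt{c_n(\x,\cdot)}\,d\x\bigg).$$
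The left side does not depend on $B'$, and $c_n>0$ a.e. Hence $z_n^{B'}=z_n^B$ a.e., so this function is the same for all cubes. Since $\omega$ is translation invariant, so is this function. It is therefore a constant $z_n$.

Every $k\in S_B(\xi)$ has positive conditional probability. Thus, for a.e.\ $\xi$,
$$(\e_k(\xi),\e_{k'}(\xi))=z_{k'-k},\qquad k,k'\in S_B(\xi),$$
with $z_0:=1$ and $z_{-n}:=\overline{z_n}$. The sequence $(z_n)_{n\in q\Z}$ is consequently positive definite. By Herglotz's theorem, $z_n=\int e^{in\theta}\kappa(d\theta)$ for a unique probability measure $\kappa$ on $\R/(2\pi/q)\Z$. The states $\omega$ and $\int\omega_\mu^\theta\,\kappa(d\theta)$ then have the same matrix elements between any two particle number sectors of $\FF_B$, so they coincide. These matrix elements also determine the $z_n$, and hence $\kappa$.

If $q=1$, then $\phi_B>0$ $m_B$-a.e. For the state $\omega_\mu$ we may take $\Phi_B=\phi_B$, so the proof of \eqref{IA} applies to all $A\in\mathcal L(\FF_B)$. This gives $\mathcal H=\mathfrak H$. Formula \eqref{field}, understood after smearing in $x$, follows from $\phi_B(\gamma\cup x)/\phi_B(\gamma)=\sqrt{c_1(x,\gamma)}$. Its expectation at $F=1$ is $\sqrt{\varrho_0}$ by Theorem~\ref{bec}.\proofend

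\begin{rem}{\rm
For the free gas, $\mu$ is a Poisson measure, $q=1$ and $c_1=\varrho$, and \eqref{field} is the representation of \cite{GGPS}. For $d=1$ and $V(x)=\frac12\beta(\beta-2)x^{-2}$ with $\beta>2$, the particle distribution of $\omega_{N,L}$ is the circular $\beta$-ensemble \cite{Suth}. Its limit, the $\mathrm{Sine}_\beta$ process, is number rigid \cite{CN,DHLM}, so $q=0$. A value $q\ge2$ would describe a condensate of $q$-particle clusters without a one-particle condensate; we do not construct such an example.}
\end{rem}

\end{document}
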